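\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\DynFO}{\textnormal{\textsc{DynFO}}}
\newcommand{\DynProp}{\textnormal{\textsc{DynProp}}}
\newcommand{\DP}[2]{\ensuremath{\DynProp(#1\textnormal{-in},#2\textnormal{-aux})}}
\newcommand{\Emptiness}{\textnormal{\textsc{Emptiness}}}
\newcommand{\One}{\textnormal{\textsc{One}}}
\newcommand{\Many}{\textnormal{\textsc{Many}}}
\newcommand{\prog}{\mathcal P}
\newcommand{\inp}{\mathcal I}
\newcommand{\st}{\mathcal S}
\newcommand{\query}{\mathcal Q}
\newcommand{\dom}{\mathcal T}
\newcommand{\tr}{\mathsf T}
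\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\hw}{\mathbf h}
\newcommand{\vw}{\mathbf v}
\newcommand{\sd}{\mathbin{\triangle}}
\setlist[enumerate]{label=(\alph*),itemsep=1pt}

\title{Emptiness Is Undecidable for Consistent\\ Quantifier-Free Dynamic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic program is consistent if its answer depends only on the current database and not on the modifications that produced it. Schwentick, Vortmeier and Zeume (2015) showed that emptiness is decidable for consistent programs with quantifier-free update formulas if the input relations or the auxiliary relations are at most unary. They left all other arities open.

We prove that the problem is undecidable, already for a single binary input relation and ternary auxiliary relations. This settles all their open cases of this problem except those with auxiliary arity exactly two. For that arity we prove undecidability under a weaker promise, which allows a program to miss answers after deletions, and we determine the complete decidability border under this promise. With a built-in linear order, history independence of quantifier-free programs is undecidable as well.
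\end{abstract}

\section{Introduction}\label{sec:intro}

A database that changes one tuple at a time need not be queried from scratch after each change. In the framework of Patnaik and Immerman \cite{PI97} (see also \cite{DST95}), a \emph{dynamic program} stores the answer to a query together with further auxiliary relations. It redefines all of them by logical formulas whenever a tuple is inserted or deleted. First-order formulas lead to the class \DynFO, quantifier-free formulas to the class \DynProp. The latter class is weak in several respects: on strings it captures just the regular languages, and it does not contain all first-order queries \cite{GMS12}.

One may therefore hope that \DynProp-programs can be analysed automatically. This question was raised by Schwentick, Vortmeier and Zeume \cite{SVZ15}. Their central problem is \emph{emptiness}: is the answer of a given program empty after every modification sequence? They showed that it is undecidable for \DynProp-programs as soon as binary relations are available. However, the programs in these proofs read the modification sequence as a run of a counter automaton, and so they do not maintain any query. The programs that do maintain a query are called \emph{consistent}. For consistent \DynProp-programs, emptiness was shown to be decidable if all input relations or all auxiliary relations are at most unary. The remaining cases were left open. In particular, the results of \cite{SVZ15} allow for the possibility that emptiness is decidable for all consistent \DynProp-programs.

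We show that it is not. \emph{Emptiness is undecidable for consistent \DynProp-programs with one binary input relation and auxiliary relations of arity at most three} (Theorem~\ref{thm:main}).

The programs in our reduction maintain whether the input graph encodes a tiling of a torus. This is a local property of graphs of small degree, but two things make it hard to maintain without quantifiers. First, a modification can create or repair a defect at a node that is not part of the modified edge, and an update formula cannot name such a node. Second, a consistent program may never give up. The input can become an arbitrary dense graph and later turn into a correct encoding again, and the program has to notice this at once. We deal with both points by representing the set of defects as a matrix $K$ over $\mathbb F_2$, in such a way that adding or removing a defect is a change of rank one. The program stores all products $UKV$, where $U$ and $V$ are short products of adjacency matrices and diagonal matrices. This family can be updated on arbitrary graphs, and it gives access to the nodes near the modified edge.

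Ternary relations are needed for one task only, namely to count the neighbours of a node up to two. This leads to a second result. Call a program \emph{weakly consistent} if it maintains a query under insertions and if deletions can make it miss answers but never make it report wrong ones. \emph{For weakly consistent \DynProp-programs, emptiness is decidable if and only if the input or the auxiliary relations are restricted to be at most unary} (Theorem~\ref{thm:weak}). For fully consistent programs with binary auxiliary relations we do not settle the problem. Table~\ref{tab:results} shows the resulting picture.

Finally, in the presence of a built-in linear order our ternary programs become \emph{history independent}, that is, all their auxiliary relations are determined by the current database. It follows that in this setting history independence itself is undecidable (Theorem~\ref{thm:order}).

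\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & Consistent, & Consistent, & Weakly consistent,\\[-3pt]
 & in \cite{SVZ15} & this paper & this paper\\
\hline
$\ell=1$ or $m\le 1$ & decidable & decidable & \textbf{decidable}\\
$\ell\ge 2$ and $m=2$ & open & open & \textbf{undecidable}\\
$\ell\ge 2$ and $m\ge 3$ & open & \textbf{undecidable} & \textbf{undecidable}
\end{tabular}
\caption{Emptiness for \DynProp-programs with input arity at most $\ell$ and auxiliary arity at most $m$. Bold entries are proved here.}
\label{tab:results}
\end{table}

Several ingredients come from earlier work. Storing information about open intervals of a linear order is the technique by which Gelade, Marquardt and Schwentick maintain regular languages \cite{GMS12}. Building such an order while the elements arrive goes back to Etessami \cite{Ete98}. That ternary relations suffice to count neighbours up to a constant is known \cite{ZS15,VZ21}. Path counts have been maintained by low-rank updates in \cite{KS02,Hes03}. The observation that a modification affects local properties only in its vicinity underlies dynamic query evaluation on databases of bounded degree \cite{BKS17}, where algorithms can follow pointers and the degree bound holds at all times. The decidable half of Theorem~\ref{thm:weak} adapts the pumping arguments of \cite{SVZ15}. The new step is the use of matrix products to modify a set at elements that the update formulas cannot name.

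\paragraph{Outline}
Sections~\ref{sec:prelim} and~\ref{sec:setting} fix notation and describe the setting. Section~\ref{sec:emptiness} is devoted to the emptiness problem. There we first develop the maintenance technique (Subsection~\ref{sec:local}) and then apply it to consistent programs (Subsection~\ref{sec:consistent}) and to weakly consistent programs (Subsection~\ref{sec:weak}). Built-in orders are the subject of Section~\ref{sec:order}, and Section~\ref{sec:conclusion} discusses the remaining case.

\section{Preliminaries}\label{sec:prelim}

A \emph{schema} is a finite set of relation symbols. A \emph{database} interprets the symbols of a schema over a non-empty finite \emph{domain} $D$. It is \emph{empty} if all its relations are empty. A \emph{graph} is a database with one binary relation $E$; loops are allowed. For a binary relation $R$ we write $R^{-1}$ for its converse, and we call $y$ an \emph{$R$-successor} of $x$ if $(x,y)\in R$. The symbol $\sd$ denotes symmetric difference.

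All matrices are over the two-element field $\mathbb F_2$. We identify a binary relation with its adjacency matrix, write $X(x,y)$ for an entry of $X$ and $X^\tr$ for the transpose, and let $e_p$ be the column vector with a single $1$ in position $p$. Every fixed polynomial in matrix entries is a Boolean combination of the corresponding atoms.

A \emph{domino system} $\dom$ consists of a set $\{1,\dots,k\}$ of tiles and two binary relations $\mathit{Hor}$ and $\mathit{Ver}$ on it. It \emph{tiles a torus} if, for some $n\ge1$, there is a map $f\colon\mathbb Z_n^2\to\{1,\dots,k\}$ with $(f(i,j),f(i+1,j))\in\mathit{Hor}$ and $(f(i,j),f(i,j+1))\in\mathit{Ver}$ for all $i,j$. Here $n$ can be replaced by any of its positive multiples.

\begin{theorem}[Gurevich and Koryakov \cite{GK72}, see also \cite{BGG97}]\label{thm:domino}
It is undecidable whether a given domino system tiles a torus.
\end{theorem}

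A set of at least two tuples of the same length is a \emph{sunflower} if all its tuples satisfy the same equalities between their entries, agree on some set $J$ of positions, and have pairwise disjoint sets of entries outside $J$. The entries in $J$ form the \emph{core}, and the other entries of a tuple form its \emph{petal}. Petals are non-empty and disjoint from the core.

\begin{lemma}[{Sunflower Lemma for tuples, see \cite{ER60} and \cite[Section~4.2]{SVZ15}}]\label{lem:sunflower}
From $\ell$ and $N\ge2$ one can compute a number $N'$ such that every set of more than $N'$ tuples of length $\ell$ contains a sunflower with $N$ tuples.
\end{lemma}

\section{The dynamic complexity setting}\label{sec:setting}

We work in the setting of \cite{SVZ15}. A \emph{modification} inserts a tuple into an input relation or deletes a tuple from it. The domain never changes. An \emph{insertion sequence} is a sequence of pairwise distinct insertions.

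\begin{definition}[\DynProp-program]
A \emph{\DynProp-program} $\prog$ has an input schema, an auxiliary schema with a designated \emph{query symbol}, and for each auxiliary symbol $S$
\begin{itemize}[itemsep=1pt]
\item a first-order \emph{initialization formula} over the input schema, and
\item for each operation $o$ (insertion into or deletion from a particular input relation) a quantifier-free \emph{update formula} $\varphi^S_o(\vec p;\vec x)$ over both schemas.
\end{itemize}
It is a \emph{\DP{\ell}{m}-program} if its input symbols have arity at most $\ell$ and its auxiliary symbols have arity at most $m$. We always assume $\ell\ge 1$.
\end{definition}

A \emph{state} consists of an input database and an auxiliary database over the same domain. In the \emph{initial state} over $D$, the input database is empty and the auxiliary relations are given by the initialization formulas. If operation $o$ is applied with tuple $\vec a$ in state $\st$, then the input is modified and each auxiliary relation $S$ becomes $\{\vec b\mid \st\models\varphi^S_o(\vec a;\vec b)\}$. The entries of $\vec a$ are the \emph{parameters} of the update. Unless we say otherwise, modification sequences start in an initial state. A program is \emph{Boolean} if its query symbol is $0$-ary, and then it \emph{accepts} a sequence if this bit is true afterwards.

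A program is \emph{consistent} if any two modification sequences over the same domain that produce the same input database also produce the same query relation. It then \emph{maintains} the query that maps the database to this relation. It is \emph{history independent} if such sequences even produce the same state.

The following is a special case of the Substructure Lemma \cite{GMS12,ZS15}. Two states \emph{agree on} a set $W$ contained in both domains if all their relations, including the $0$-ary ones, have the same restrictions to $W$.

\begin{lemma}\label{lem:sub}
If two states agree on $W$, then they still agree on $W$ after the same sequence of modifications with parameters from $W$ has been applied to both.
\end{lemma}
\begin{proof}
The truth of a quantifier-free formula on elements of $W$ depends only on the restriction of the state to $W$. The claim follows by induction on the sequence.
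\end{proof}

We use two conventions when we describe programs. Neither increases the arity.

First, an update may consist of a fixed finite sequence of \emph{steps}. Each step redefines auxiliary relations by quantifier-free formulas with the same parameters, and it may be conditional on a quantifier-free test. Substituting the formulas of each step into those of the next yields ordinary update formulas.

Second, we extend the domain by two new elements to $D^+=D\cup\{-\infty,\infty\}$ and use these elements as constants. A $k$-ary relation over $D^+$ is stored as $3^k$ relations over $D$, of arity at most $k$, one for each way of filling some of its positions with the new elements. From now on, matrices are indexed by $D^+$.

\section{The Emptiness Problem}\label{sec:emptiness}

We consider the following problem.

\begin{center}
\begin{tabular}{r p{10.5cm}}
\textit{Problem:} & \Emptiness\\
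\textit{Input:} & A \DynProp-program $\prog$\\
\textit{Question:} & Is the query relation of $\prog$ empty after every modification sequence, over every domain?
\end{tabular}
\end{center}

It is \emph{decidable for} a class of programs if some algorithm halts with the correct answer on all programs of that class. Membership in the class is a promise and need not be checked. Our main result is the following.

\begin{theorem}\label{thm:main}
\Emptiness\ is undecidable for consistent \DP{2}{3}-programs. This holds even for Boolean programs with a single input relation.
\end{theorem}

The work lies in showing that sufficiently expressive queries can be maintained. We do this first and prove the theorem in Subsection~\ref{sec:consistent}.

\subsection{Maintaining local properties of partial injections}\label{sec:local}

Let $\tau$ be a schema of binary symbols and let $\tau^\pm=\tau\cup\{R^{-1}\mid R\in\tau\}$. A $\tau$-database is \emph{injective} if every element has at most one $R$-successor for each $R\in\tau^\pm$. In an injective database, a word $w$ over $\tau^\pm$ defines a partial injection $x\mapsto xw$, obtained by following the letters of $w$ from left to right. The empty word defines the identity.

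A \emph{local formula} $\psi(x)$ is a Boolean combination of atoms $xu=xv$, where $u$ and $v$ are words over $\tau^\pm$. Such an atom holds if both sides are defined and equal. In particular, $xu=xu$ says that $xu$ is defined. We call $\psi$ \emph{proper} if it is false in empty databases. Then it is false at every element that occurs in no tuple. For a proper local formula $\psi$ we consider the following Boolean query.

\begin{center}
\begin{tabular}{r p{10.5cm}}
\textit{Query:} & $\query_\psi$\\
\textit{Input:} & An arbitrary $\tau$-database $\inp$\\
\textit{Question:} & Is $\inp$ injective, with no element satisfying $\psi$?
\end{tabular}
\end{center}

\begin{example}
Let $\psi$ be $(xE=xE)\wedge\neg(xEEE=x)$. Then $\query_\psi$ holds for the disjoint unions of directed triangles, loops and isolated nodes. Suppose that a node $a$ has many outgoing edges and that all but one of them are deleted. The answer now depends on the walk through the remaining successor of $a$, although this node need not have been a parameter of any of the deletions.
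\end{example}

A modification sequence is \emph{$d$-bounded} if at no time during it an element has more than $d$ $R$-successors, for any $R\in\tau^\pm$.

\begin{proposition}\label{prop:local}
From a proper local formula $\psi$ and a number $d\ge1$ one can compute
\begin{enumerate}
\item a \DP{2}{3}-program that maintains $\query_\psi$, and
\item a \DP{2}{2}-program that accepts a modification sequence if and only if the sequence is $d$-bounded and the resulting database satisfies $\query_\psi$.
\end{enumerate}
\end{proposition}

The idea is to keep the set $Z$ of all elements that have too many successors or satisfy $\psi$, and to report whether $Z$ is empty. We need three tools: a representation of $Z$, a way to recognize elements with exactly one successor, and a way to change $Z$ at elements that are not parameters.

\paragraph{Gap matrices.}
Our programs keep a strict linear order $\prec$ on $-\infty$, $\infty$ and the elements that have been parameters so far. Initially it consists of the pair $(-\infty,\infty)$. An element $p\in D$ is \emph{registered} if $p\prec\infty$. At the beginning of an update, each unregistered parameter $p$ is registered in turn. To this end we add $(x,p)$ for all $x\prec\infty$, and then $(p,\infty)$.

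The \emph{gap matrix} of a set $Z$ of registered elements is the matrix $K$ with
\[
K(x,y)=1\quad\Longleftrightarrow\quad x\prec y\text{ and there is no }z\in Z\text{ with }x\prec z\prec y.
\]

\begin{lemma}\label{lem:gap}
Let $K$ be the gap matrix of $Z$.
\begin{enumerate}
\item $Z$ is empty if and only if $K(-\infty,\infty)=1$.
\item After a new element $p$ is registered, the gap matrix of $Z$ is $K+Ke_\infty e_p^\tr+e_pe_\infty^\tr$.
\item For a registered element $z$, the gap matrix of $Z\sd\{z\}$ is $K+Ke_ze_z^\tr K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the definition. In (b), the row and the column of $p$ are zero before the registration. Afterwards column $p$ equals the former column $\infty$, and row $p$ has a single $1$, in column $\infty$. The other entries do not change since $p\notin Z$.

In (c), the term added to the entry $(x,y)$ is $K(x,z)K(z,y)$. It equals $1$ exactly if $x\prec z\prec y$ and no element of $Z\setminus\{z\}$ lies strictly between $x$ and $y$. These are precisely the entries that depend on whether $z$ belongs to the set.
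\end{proof}

\paragraph{Monitors.}
A \emph{monitor} is a \DynProp-program with input schema $\tau$ that has unary auxiliary relations $\One_R$ and $\Many_R$ for all $R\in\tau^\pm$, with the following properties.
\begin{enumerate}[label=(M\arabic*),leftmargin=3.2em]
\item In every reachable state, each element of $\One_R$ has exactly one $R$-successor, and each element outside $\One_R\cup\Many_R$ has none.
\item These relations are initially empty, and a modification with tuple $(a,b)$ changes them at most at $a$ and $b$.
\end{enumerate}
An element is \emph{flagged} if it belongs to some $\Many_R$. Part (a) of the next lemma is known \cite{VZ21}. We give a proof based on intervals, because we need this form in Section~\ref{sec:order}.

\begin{lemma}\label{lem:monitor}\leavevmode
\begin{enumerate}
\item There is a monitor with auxiliary arity three in which $\One_R$ and $\Many_R$ consist of the elements with exactly one and with at least two $R$-successors, respectively.
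\item For every $d\ge1$ there is a monitor with auxiliary arity one in which $\Many_R$ consists of the elements that have at least two $R$-successors or had more than $d$ at some time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $R\in\tau^\pm$, $x\in D$ and $y\prec z$ let
\[
c_R(x,y,z)=\min\bigl(2,\;|\{u\mid y\prec u\prec z,\ (x,u)\in R\}|\bigr),
\]
and let $c_R$ be $0$ on all other triples. This function is stored in two ternary relations, which are initially empty. An element $p$ that is being registered occurs in no tuple yet. So it suffices to set $c_R(x,y,p)$ to $c_R(x,y,\infty)$ for all $y\prec p$; the value $c_R(x,p,\infty)$ stays $0$.

Now let $(a,b)$ be inserted into or deleted from $R\in\tau$, and let $\varepsilon$ be $1$ for an insertion and $0$ for a deletion. Only the values $c_R(a,y,z)$ with $y\prec b\prec z$ can change, and they become
\[
\min\bigl(2,\;c_R(a,y,b)+\varepsilon+c_R(a,b,z)\bigr).
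\]
The function $c_{R^{-1}}$ is updated in the same way, with $a$ and $b$ exchanged. Finally, $\One_R$ and $\Many_R$ are read off from the values $c_R(x,-\infty,\infty)$.

(b) Each element stores its number of $R$-successors in unary relations until this number exceeds $d$ for the first time. From then on it stores the value ``overflow''. An atom tells whether a modification actually changes the input, so the updates are quantifier-free. We let $\One_R$ consist of the elements with value $1$, and $\Many_R$ of those with any value other than $0$ and $1$.
\end{proof}

\paragraph{Tables of products.}
Let $X_1,\dots,X_k$ and $K$ be matrices, and fix a number $L$. We call the $X_i$ \emph{base matrices}. A \emph{short product} is a formal product of at most $L$ factors from $X_1,X_1^\tr,\dots,X_k,X_k^\tr$. The empty product is the identity matrix. The \emph{table} consists of the matrices
\[
UV\quad\text{and}\quad UKV\qquad\text{for all short products $U$ and $V$.}
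\]
It is thus a fixed finite family of binary relations. The next lemma makes no assumption on the matrices.

\begin{lemma}\label{lem:table}
The table can be updated by quantifier-free formulas with parameters $p$ and $q$ under each of the following operations.
\begin{enumerate}[label=\textnormal{(O\arabic*)},leftmargin=3.2em]
\item Replace a base matrix $X_i$ by $X_i+e_pe_q^\tr$.
\item Replace $K$ by $K+Ke_\infty e_p^\tr+e_pe_\infty^\tr$.
\item Replace $K$ by $K+Ktt^\tr K$, where $t=Te_p$ for a fixed short product $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Observe that the table contains all contiguous subproducts of each of its products. Operation (O1) adds $e_pe_q^\tr$ to each factor $X_i$ and $e_qe_p^\tr$ to each factor $X_i^\tr$. By multiplying out, the new value of a product in the table is a sum of boundedly many terms of the form
\[
Y_0\,e_{p_1}e_{q_1}^\tr\,Y_1\cdots Y_{h-1}\,e_{p_h}e_{q_h}^\tr\,Y_h ,
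\]
where all $p_j$ and $q_j$ are among $p,q$ and the $Y_j$ are old values of contiguous subproducts. The term with $h=0$ is the old product. For $h\ge1$, the entry $(x,y)$ of the term is
\[
Y_0(x,p_1)\,Y_1(q_1,p_2)\cdots Y_{h-1}(q_{h-1},p_h)\,Y_h(q_h,y),
\]
which is a conjunction of atoms.

The other two operations only affect the products $UKV$. To the entry $(x,y)$ of $UKV$, operation (O2) adds
\[
(UK)(x,\infty)\cdot V(p,y)+U(x,p)\cdot V(\infty,y),
\]
and operation (O3) adds
\[
(UKT)(x,p)\cdot(T^\tr KV)(p,y).
\]
All matrices in these expressions belong to the table, since $T^\tr$ is again a short product.
\end{proof}

The last formula is the key to the construction. If $Te_p=e_z$, then (O3) performs the operation of Lemma~\ref{lem:gap}(c) for the element $z$, although only $p$ is a parameter. Moreover, it needs no products longer than those already in the table.

\begin{proof}[Proof (of Proposition~\ref{prop:local}).]
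Fix a monitor. We extend it, by auxiliary relations of arity at most two, to a program that accepts if and only if no element is flagged and the current database satisfies $\query_\psi$. The two parts of the proposition then follow from the two parts of Lemma~\ref{lem:monitor}.

\medskip\noindent\emph{The pruned database.}
For $R\in\tau^\pm$, let $O_R$ and $M_R$ be the diagonal matrices whose diagonals are the characteristic vectors of $\One_R$ and $\Many_R$. Put
\[
F_R=O_R\,R\,O_{R^{-1}},
\]
where $(R^{-1})^{-1}$ means $R$. Then $F_{R^{-1}}=F_R^\tr$. By (M1), the relations $F_R$ with $R\in\tau$ form an injective database over $D$, which we call the \emph{pruned database}. For a word $w=R_1\cdots R_j$ let $F_w=F_{R_1}\cdots F_{R_j}$. From any element there is at most one walk with label $w$ in the pruned database. Hence, for $x,y\in D$, we have $F_w(x,y)=1$ if and only if $xw=y$ holds there.

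Let $Z$ be the set of all elements that are flagged or satisfy $\psi$ in the pruned database. If no element is flagged, then (M1) implies that the pruned database equals the input database. Therefore $Z$ is empty if and only if no element is flagged and the input satisfies $\query_\psi$. An unregistered element is not flagged by (M2), and it does not satisfy $\psi$ because $\psi$ is proper. So all elements of $Z$ are registered. By Lemma~\ref{lem:gap}(a) it suffices to maintain the gap matrix of $Z$.

\medskip\noindent\emph{Where $Z$ can change.}
Let $r\ge1$ bound the length of the words in $\psi$. Consider a modification with tuple $(a,b)$, and use the superscripts $\old$ and $\new$ for the values before and after it. We claim:
\begin{equation}\label{eq:local}
\parbox{0.85\textwidth}{If $x\in Z^\old\sd Z^\new$, then there is a word $w$ of length at most $r$ such that $xw\in\{a,b\}$ holds in the old or in the new pruned database.}
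\end{equation}
Suppose that there is no such word for $x$. The empty word shows that $x\notin\{a,b\}$. By (M2), $x$ is therefore flagged in both states or in neither. Also by (M2), the two pruned databases agree on $D\setminus\{a,b\}$. By assumption, every walk of length at most $r$ from $x$, in either database, stays inside this set. So it is a walk in the other database as well. Hence all atoms of $\psi$ have the same truth value at $x$ in both databases, and $x\notin Z^\old\sd Z^\new$. This proves \eqref{eq:local}.

\medskip\noindent\emph{The stored relations.}
As base matrices we take two copies, an old and a new one, of each of the matrices $R$ for $R\in\tau$ and $O_R,M_R$ for $R\in\tau^\pm$. Besides the relations of the monitor and $\prec$, the program stores the table for these base matrices, a matrix $K$, and $L=6r$. Between updates it preserves the following invariant: both copies of each base matrix have its current value, $K$ is the gap matrix of $Z$, and the table is correct. Initially all base matrices are zero and $K=e_{-\infty}e_\infty^\tr$, so the initial table is definable without quantifiers.

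\medskip\noindent\emph{The update.}
A modification with tuple $(a,b)$ is handled in four phases. All matrices are changed by the operations of Lemma~\ref{lem:table} only, so the table is correct after every step.

In the first phase, $a$ and $b$ are registered if necessary, and (O2) is applied for each new element. By Lemma~\ref{lem:gap}(b), $K$ is still the gap matrix of $Z^\old$.

In the second phase, the monitor is updated and the new copies are brought up to date. By (M2), only entries in $\{a,b\}^2$ are affected. We inspect them one after the other and correct them by (O1) where necessary. Now $F_w^\old$ and $F_w^\new$ are products of $3|w|$ base matrices or their transposes, for every word $w$.

In the third phase we go through a fixed list $t_1,\dots,t_n$ of all vectors of the form
\[
t_i=T_ie_{p_i}\qquad\text{with }p_i\in\{a,b\}\text{ and }T_i\in\{F_w^\old,F_w^\new\mid |w|\le r\}.
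\]
Each $t_i$ is a column of the matrix of a partial injection, so it is zero or of the form $e_x$ with $x\in D$. By \eqref{eq:local}, the list contains $e_x$ for every $x\in Z^\old\sd Z^\new$. For $i=1,\dots,n$, we apply (O3) with $t_i$ if
\begin{enumerate}[label=(\roman*)]
\item $t_i^\tr t_i=1$, that is, $t_i=e_x$ for some $x$,
\item $t_j^\tr t_i=0$ for all $j<i$, that is, $e_x$ has not occurred earlier in the list, and
\item $x\in Z^\old\sd Z^\new$.
\end{enumerate}
These tests are quantifier-free. For (i) and (ii), we have $t_j^\tr t_i=(T_j^\tr T_i)(p_j,p_i)$. For (iii), if $t_i=e_x$, then
\begin{align*}
x\in\Many_R&\quad\Longleftrightarrow\quad (T_i^\tr M_RT_i)(p_i,p_i)=1,\\
xu=xv\text{ in the pruned database}&\quad\Longleftrightarrow\quad (T_i^\tr F_uF_v^\tr T_i)(p_i,p_i)=1 .
\end{align*}
Both equivalences hold for the old and for the new state, with the corresponding copies in $M_R$, $F_u$ and $F_v$. For $|u|,|v|\le r$, all these products have at most $12r=2L$ factors and thus belong to the table. So (iii) is a Boolean combination of table entries at the parameters.

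Altogether, the third phase applies Lemma~\ref{lem:gap}(c) exactly once to each element of $Z^\old\sd Z^\new$ and to no other element. Afterwards $K$ is the gap matrix of $Z^\new$.

In the fourth phase, the old copies are brought up to date by (O1), and the query bit is set to $K(-\infty,\infty)$. This restores the invariant. The number of steps depends only on $\psi$ and $\tau$, and the whole construction is effective.
\end{proof}

\subsection{Emptiness of consistent dynamic programs}\label{sec:consistent}

We now describe tilings by local formulas. To get by with one input relation, we split the edge relation $E$ of a graph into its asymmetric part $A=E\setminus E^{-1}$ and its symmetric part $B=E\cap E^{-1}$. Loops belong to $B$.

Let $\dom$ be a domino system with tiles $1,\dots,k$. In the intended encoding, a cell of the torus is an $A$-cycle with positions $0,\dots,k+4$. Positions $0$ to $3$ are joined by $B$-edges to the four neighbouring cells, a loop at position $3+s$ says that the cell carries tile $s$, and the last position has no $B$-edge. Accordingly, we define the words
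\[
\hw=BA^{-1}\qquad\text{and}\qquad\vw=AAB\,A^{-1}A^{-1}A^{-1}
\]
and the local formulas
\begin{align*}
\rho(x)&\;=\;(xB=xB)\wedge\neg(xB=x)\wedge\neg(xA^{-1}B=xA^{-1}B),\\
\theta_s(x)&\;=\;(xA^{3+s}B=xA^{3+s})\qquad\text{for }1\le s\le k,\\
\chi(x)&\;=\;\rho(x\hw)\wedge\rho(x\vw)\wedge(x\hw\vw=x\vw\hw)\wedge\bigvee_{s}\Bigl(\theta_s(x)\wedge\bigwedge_{s'\ne s}\neg\theta_{s'}(x)\Bigr)\\
&\qquad\wedge\bigvee_{(s,s')\in\mathit{Hor}}\bigl(\theta_s(x)\wedge\theta_{s'}(x\hw)\bigr)\;\wedge\bigvee_{(s,s')\in\mathit{Ver}}\bigl(\theta_s(x)\wedge\theta_{s'}(x\vw)\bigr).
\end{align*}
Here $\varphi(xw)$ results from $\varphi(x)$ by substituting $xw$ for $x$. Elements that satisfy $\rho$ are called \emph{roots}. Note that $\rho(xw)$ holds if and only if $xw$ is defined and is a root.

We call a graph \emph{$\dom$-valid} if the database $(A,B)$ is injective, there is a root, and every root satisfies $\chi$. In a $\dom$-valid graph all in-degrees and out-degrees are at most two.

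\begin{lemma}\label{lem:tiling}
There is a $\dom$-valid graph if and only if $\dom$ tiles a torus.
\end{lemma}
\begin{proof}
(only-if) In a $\dom$-valid graph, $\hw$ and $\vw$ map the finite non-empty set of roots injectively into itself. So they permute this set, and by $\chi$ the two permutations commute. Let $n$ be a common multiple of their orders and let $x_0$ be a root. For $(i,j)\in\mathbb Z_n^2$ let $f(i,j)$ be the unique $s$ for which $\theta_s$ holds at the root $x_0\hw^i\vw^j$. By the last two conjuncts of $\chi$, the map $f$ is a tiling.

(if) Let $f\colon\mathbb Z_n^2\to\{1,\dots,k\}$ be a tiling. We may assume $n\ge2$. Take the domain $\mathbb Z_n^2\times\{0,\dots,k+4\}$, and let $A$ lead from $(c,i)$ to $(c,i+1\bmod (k+5))$. Let $B$ be the least symmetric relation that contains, for every $c\in\mathbb Z_n^2$,
\begin{itemize}[itemsep=1pt]
\item an edge between $(c,0)$ and $(c+(1,0),1)$,
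\item an edge between $(c,2)$ and $(c+(0,1),3)$, and
\item a loop at $(c,3+f(c))$.
\end{itemize}
The database $(A,B)$ is injective. The $A$-cycles have length greater than two, and the $B$-edges other than loops join different cycles. Hence $A$ and $B$ are the asymmetric and the symmetric part of $E=A\cup B$.

The first two conjuncts of $\rho$ hold exactly at the positions $0,\dots,3$. Among these, only position $0$ has an $A$-predecessor without a $B$-edge. So the roots are the elements $(c,0)$. We have $(c,0)\hw=(c+(1,0),0)$ and $(c,0)\vw=(c+(0,1),0)$, and $\theta_s$ holds at $(c,0)$ exactly for $s=f(c)$. Thus all roots satisfy $\chi$.
\end{proof}

\begin{lemma}\label{lem:programs}
From a domino system $\dom$ and a number $d\ge2$ one can compute the following Boolean programs with input schema $\{E\}$:
\begin{enumerate}
\item a \DP{2}{3}-program $\prog_\dom$ that accepts a sequence if and only if the resulting graph is $\dom$-valid;
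\item a \DP{2}{2}-program $\prog_{\dom,d}$ that accepts only sequences that result in a $\dom$-valid graph, and accepts all $d$-bounded sequences that do.
\end{enumerate}
\end{lemma}
\begin{proof}
The formulas $\rho\wedge\neg\chi$ and $\rho$ are proper. A graph is $\dom$-valid if and only if $(A,B)$ satisfies $\query_{\rho\wedge\neg\chi}$ and does not satisfy $\query_\rho$. Our program stores $A$ and $B$ as auxiliary relations and runs on them the programs of Proposition~\ref{prop:local} for these two queries. It accepts if the first one accepts and the second one does not.

A modification of $E$ with tuple $(a,b)$ changes $A$ and $B$ at most at $(a,b)$ and $(b,a)$, and the new values of these four entries are definable without quantifiers. So it can be simulated by four modifications of $(A,B)$ with the same parameters, each of which sets one entry to its new value. With Proposition~\ref{prop:local}(a) this proves (a).

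With Proposition~\ref{prop:local}(b), the program accepts if and only if the graph is $\dom$-valid and the simulated sequence is $d$-bounded. During the simulation of a modification, $A$ and $B$ are contained in the larger of the old and the new edge relation. Hence the simulated sequence is $d$-bounded whenever the original one is. This proves (b).
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main}).]
For every domino system $\dom$, the program $\prog_\dom$ is consistent, because its answer depends only on the current graph. By Lemma~\ref{lem:tiling}, it is empty if and only if $\dom$ does not tile a torus. The theorem follows from Theorem~\ref{thm:domino}.
\end{proof}

\begin{corollary}
For consistent Boolean \DP{2}{3}-programs on graphs,
\begin{enumerate}
\item it is undecidable whether two programs maintain the same query, and
\item no computable function of a non-empty program bounds the size of its smallest accepted graph.
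\end{enumerate}
\end{corollary}
\begin{proof}
For (a), compare a given program with one that never accepts. A bound as in (b) would allow us to decide \Emptiness\ by running the program on one insertion sequence for each graph up to that size.
\end{proof}

\subsection{Emptiness of weakly consistent dynamic programs}\label{sec:weak}

The programs $\prog_{\dom,d}$ need not be consistent, but they err in one direction only, and only after deletions. This motivates the following notion.

\begin{definition}[Weak consistency]
A program is \emph{weakly consistent} if, for every input database $\inp$, all insertion sequences that produce $\inp$ yield the same query relation, and every modification sequence that produces $\inp$ yields a subset of this relation.
\end{definition}

Every consistent program is weakly consistent. Under the weaker promise we obtain a complete classification.

\begin{theorem}\label{thm:weak}
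\Emptiness\ is decidable for weakly consistent \DP{\ell}{m}-programs if and only if $\ell=1$ or $m\le1$.

For every fixed $d\ge 2$, it is undecidable even for weakly consistent Boolean \DP{2}{2}-programs on graphs whose answer after a $d$-bounded sequence depends only on the resulting graph.
\end{theorem}

\begin{proof}
We begin with undecidability. The program $\prog_{\dom,d}$ rejects all sequences whose result is not $\dom$-valid. An insertion sequence for a $\dom$-valid graph is $2$-bounded and is therefore accepted. So $\prog_{\dom,d}$ is weakly consistent, and by Lemma~\ref{lem:programs}(b) it also has the additional property. By Lemma~\ref{lem:tiling}, it is empty if and only if $\dom$ does not tile a torus.

For decidability we follow the strategy of \cite[Section~4.2]{SVZ15}. Let $\prog$ be weakly consistent, with $\ell=1$ or $m\le1$. We may assume $m\ge1$. A \emph{witness} is a pair $(\inp,\vec c)$ such that $\vec c$ is in the query relation after some, and hence after every, insertion sequence for $\inp$. By weak consistency, $\prog$ is non-empty if and only if it has a witness. We show below that in this case it has a witness whose number of tuples is bounded by a number computable from $\prog$.

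This suffices, because the domain can then be bounded as well. Let $q$ bound the quantifier depth of the initialization formulas. In empty databases with more than $q+m$ elements, the truth of such a formula on a tuple depends only on the equalities among the entries of the tuple. So the initial states over two such domains $D'\subseteq D$ agree on $D'$. By Lemma~\ref{lem:sub}, the domain of a witness can thus be replaced by any subset with more than $q+m$ elements that contains the entries of $\vec c$ and of all tuples. Only finitely many candidates for a witness remain, up to isomorphism, and all of them can be tested.

Let $(\inp,\vec c)$ be a witness with as few tuples as possible. Consider an insertion sequence $\beta\alpha_1\cdots\alpha_N$ for $\inp$ with non-empty blocks $\alpha_i$. For $0\le i\le N$, let $\st_i$ be the state after $\beta\alpha_1\cdots\alpha_i$, and let $W_i$ be the set of elements that occur in $\vec c$ or in $\alpha_{i+1}\cdots\alpha_N$. Then
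\begin{equation}\label{eq:pump}
\text{there are no $i<j$ such that $\st_i$ and $\st_j$ agree on $W_j$.}
\end{equation}
Otherwise, by Lemma~\ref{lem:sub}, we could omit $\alpha_{i+1}\cdots\alpha_j$ and obtain a smaller witness. We show that \eqref{eq:pump} fails for a suitable sequence if $\inp$ has sufficiently many tuples. All bounds in the argument are computable from the schemas of $\prog$.

\medskip\noindent\emph{Case $\ell=1$.}
Choose distinct elements $d_1,\dots,d_N$ that occur in tuples of $\inp$ but not in $\vec c$. Let $\alpha_i$ consist of all insertions for $d_i$, and let $\beta$ consist of the remaining insertions. The set $W_{N-m}$ has at most $2m$ elements. So if $N$ is large enough, there are $i<j\le N-m$ such that $\st_i$ and $\st_j$ agree on $W_{N-m}$.

In both states, the elements $d_{j+1},\dots,d_N$ have not been parameters yet. Hence every permutation of these elements, extended by the identity, is an automorphism of both states. Every tuple over $W_j$ of length at most $m$ is mapped into $W_{N-m}$ by such a permutation. Thus $\st_i$ and $\st_j$ agree on $W_j$, contradicting \eqref{eq:pump}.

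\medskip\noindent\emph{Case $m=1$.}
By Lemma~\ref{lem:sunflower}, some relation of $\inp$ contains a large sunflower. We discard the tuple, if there is one, whose petal meets $\vec c$. Let $C$ consist of the core and the entries of $\vec c$. By Ramsey's theorem for pairs, we can select tuples $\vec a_1,\dots,\vec a_N$ of the sunflower, with $N$ still large and with petals $\vec d_1,\dots,\vec d_N$, such that all pairs $(\vec d_i,\vec d_j)$ with $i<j$ satisfy in $\inp$ the same atomic formulas with parameters from $C$. Let $\alpha_i$ be the insertion of $\vec a_i$ into that relation, and let $\beta$ consist of all other insertions.

For $j>i$, let the \emph{colour} $\gamma_i(j)$ record which entries of $\vec d_j$ belong to which auxiliary relations in $\st_i$. We claim that for all $j,j'>i$,
\[
\gamma_0(j)=\gamma_0(j')\quad\text{implies}\quad\gamma_i(j)=\gamma_i(j').
\]
This follows by induction on $i$. Indeed, for $i\ge 1$ the colour $\gamma_i(j)$ is determined by the restriction of $\st_{i-1}$ to $C$, $\vec d_i$ and $\vec d_j$. The input part of this restriction is that of $\inp$, except that $\vec a_i$ and $\vec a_j$ have not been inserted. By our selection, it is the same for $j$ and $j'$, up to renaming $\vec d_j$ to $\vec d_{j'}$. So is the auxiliary part, by induction and since the auxiliary relations are at most unary.

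Hence for each $i$ there is a map $g_i$ from colours to colours with $\gamma_i(j)=g_i(\gamma_0(j))$ for all $j>i$. If $N$ is large enough, there are $i<j$ such that $g_i=g_j$ and the auxiliary relations of $\st_i$ and $\st_j$ agree on $C$. Then they agree on $W_j$. The input relations agree on $W_j$ too, because each of $\vec a_{i+1},\dots,\vec a_j$ has an entry outside $W_j$. This again contradicts \eqref{eq:pump}.
\end{proof}

\section{History Independence with Built-in Orders}\label{sec:order}

Following \cite[Section~4.3]{SVZ15}, a program has a \emph{built-in linear order} if one of its auxiliary relations is initialized with a linear order of the domain and is never changed. History independence then means that the state depends only on this order and on the current input database. The only trace of the history in the programs $\prog_\dom$ is the order in which the elements were registered. A built-in order makes registration unnecessary.

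\begin{theorem}\label{thm:order}
For Boolean \DP{2}{3}-programs with a single input relation and a built-in linear order,
\begin{enumerate}
\item \Emptiness\ is undecidable even for history independent programs, and
\item it is undecidable whether a given program is history independent.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We modify $\prog_\dom$ by taking for $\prec$ the built-in order, extended by the least element $-\infty$ and the greatest element $\infty$. All elements are then registered from the start, and each of the two gap matrices $K$ is initially equal to $\prec$. (To avoid a reference to the order in the initialization, one can store $K\sd{\prec}$ in place of $K$.) The correctness proof is unchanged.

After each update, the relations $A$ and $B$, the functions $c_R$ and the relations $\One_R$ and $\Many_R$ are determined by the current graph and the order. By the invariant in the proof of Proposition~\ref{prop:local}, so are the base matrices, the gap matrices, the tables and the query bits. Thus the program is history independent. As before, it is empty if and only if $\dom$ does not tile a torus.

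(b) Add to this program a bit that is initially false, becomes true when the program accepts, and is never reset. If $\dom$ does not tile a torus, the bit stays false and the program remains history independent. Otherwise, insert the edges of a $\dom$-valid graph and delete them again. This produces the empty graph with the bit set, whereas the bit is not set in the initial state. So the extended program is history independent if and only if $\dom$ does not tile a torus.
\end{proof}

The proof relies on the order, and we make no claim about history independence for programs without one.

\section{Conclusion}\label{sec:conclusion}

The promise that a quantifier-free dynamic program maintains a query does not make its emptiness problem decidable. Boolean graph queries and ternary auxiliary relations suffice for undecidability. Under weak consistency, the decidable fragments found in \cite{SVZ15} cannot be enlarged by allowing any further pair of arities.

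We have not determined whether \Emptiness\ is decidable for consistent \DP{\ell}{2}-programs with $\ell\ge2$. By Theorem~\ref{thm:weak}, a decidability proof would have to use consistency on sequences that create large degrees and contain deletions. Arguments that only rearrange and shorten insertion sequences cannot succeed. On the other hand, the monitor of Lemma~\ref{lem:monitor}(a) cannot simply be made binary. Together with Lemma~\ref{lem:gap}, a binary version would maintain whether a path of length two starts in a distinguished node, and this query is not in binary \DynProp\ \cite{ZS15}. A natural first question is whether binary auxiliary relations suffice to maintain that a binary relation is a partial injection.

\begin{thebibliography}{99}

\bibitem{BKS17}
C.~Berkholz, J.~Keppeler and N.~Schweikardt.
Answering FO+MOD queries under updates on bounded degree databases.
In \emph{ICDT 2017}. arXiv:1702.08764.

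\bibitem{BGG97}
E.~B\"orger, E.~Gr\"adel and Y.~Gurevich.
\emph{The Classical Decision Problem}.
Springer, 1997.

\bibitem{DST95}
G.~Dong, J.~Su and R.~Topor.
Nonrecursive incremental evaluation of Datalog queries.
\emph{Ann. Math. Artif. Intell.}, 14:187--223, 1995.

\bibitem{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{Ete98}
K.~Etessami.
Dynamic tree isomorphism via first-order updates.
In \emph{PODS 1998}, pages 235--243.

\bibitem{GMS12}
W.~Gelade, M.~Marquardt and T.~Schwentick.
The dynamic complexity of formal languages.
\emph{ACM Trans. Comput. Log.}, 13(3), 2012. arXiv:0812.1915.

\bibitem{GK72}
Yu.~Sh.~Gurevich and I.~O.~Koryakov.
Remarks on Berger's paper on the domino problem.
\emph{Siberian Math. J.}, 13:319--321, 1972.

\bibitem{Hes03}
W.~Hesse.
The dynamic complexity of transitive closure is in DynTC$^0$.
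\emph{Theor. Comput. Sci.}, 296(3):473--485, 2003.

\bibitem{KS02}
V.~King and G.~Sagert.
A fully dynamic algorithm for maintaining the transitive closure.
\emph{J. Comput. Syst. Sci.}, 65(1):150--167, 2002.

\bibitem{PI97}
S.~Patnaik and N.~Immerman.
Dyn-FO: A parallel, dynamic complexity class.
\emph{J. Comput. Syst. Sci.}, 55(2):199--209, 1997.

\bibitem{SVZ15}
T.~Schwentick, N.~Vortmeier and T.~Zeume.
Static analysis for logic-based dynamic programs.
In \emph{CSL 2015}, LIPIcs 41, pages 308--324. Full version: arXiv:1507.04537.

\bibitem{VZ21}
N.~Vortmeier and T.~Zeume.
Dynamic complexity of parity exists queries.
\emph{Log. Methods Comput. Sci.}, 17(4), 2021. arXiv:1910.06004.

\bibitem{ZS15}
T.~Zeume and T.~Schwentick.
On the quantifier-free dynamic complexity of reachability.
\emph{Inf. Comput.}, 240:108--129, 2015. arXiv:1306.3056.

\end{thebibliography}

\end{document}
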